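\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\rA}{\mathrm A}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\ }
\DeclareMathOperator{\spf}{sf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}
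\renewcommand{\Im}{\operatorname{Im}}

\title{Partial spectral flow and the continuum limit\\ for graphene flakes with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Aharonov--Bohm effect for the tight-binding Hamiltonian of a smooth graphene flake with any number of holes. Katsnelson and Nazaikinskii proved, for a tube with zigzag ends, that the partial spectral flow in each valley equals the spectral flow of the Dirac operator, and they conjectured the same for flakes. We impose a nonresonance condition on the boundary, which holds for every real-analytic planar flake, and prove the conjecture for almost all strengths of the edge potential. We prove it for all strengths when levels are counted at an arbitrarily fine but fixed energy resolution. Without these qualifications the conjecture is false: we exhibit an armchair tube and a round annulus in which no level ever reaches the Fermi energy. The proofs rest on a continuum limit theorem for an atomically sharp curved edge. The two valleys decouple, and each obeys a homogenized Berry--Mondragon boundary condition.

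\medskip\noindent\textbf{Keywords:} spectral flow, graphene, Aharonov--Bohm effect, Dirac equation, lattice fermions, boundary layer
\end{abstract}

\section{Introduction}

Topological invariants of electrons in solids are often computed for an effective differential operator, although the crystal itself is described by a large matrix. An invariant that owes its existence to the unboundedness of the operator may then have no direct meaning for the crystal. The spectral flow~\cite{APS} is an example. It can be nonzero for a family of Dirac operators with unitarily equivalent endpoints, but it vanishes for every such family of matrices.

In graphene this question arises when integer magnetic fluxes are switched on in the holes of a flake. Prokhorova~\cite{Pr1} and Katsnelson and Nazaikinskii~\cite{KN12} computed the spectral flow of the Dirac operator with Berry--Mondragon boundary conditions~\cite{BM}. When it is nonzero, levels must cross the Fermi energy. To recover this effect on the lattice, Katsnelson and Nazaikinskii~\cite{KN20} introduced the \emph{partial} spectral flow, which counts the levels of one valley only. They showed that it equals the Dirac spectral flow for a tube with zigzag ends, where the variables separate, and conjectured that this remains true for a flake with several holes.

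The difficulty with a flake is its edge. A curved edge is irregular on the atomic scale and could scatter electrons from one valley to the other. Akhmerov and Beenakker~\cite{AB} derived effective boundary conditions for straight periodic edges, including zigzag edges with a staggered potential. They argued that valley mixing is confined to special directions and observed that it opens a gap. Edge states of straight rational edges were classified rigorously in~\cite{FFW}, and rings were studied numerically in~\cite{Re}. Berry--Mondragon conditions have been obtained rigorously as limits of \emph{continuum} operators with a large mass~\cite{SV,BCLS}; see~\cite{BCMQ} for the passage from tight-binding to continuum models in the bulk. We know of no earlier proof of a Dirac limit for a honeycomb lattice cut along a curve, and of no earlier progress on the conjecture.

In this paper we prove such a limit theorem (Theorem~\ref{t4}). We use it to prove the conjecture in two forms (Theorems~\ref{t1} and~\ref{t2}) and to disprove its unqualified form (Theorem~\ref{t3}). The conjecture does not specify the lattice boundary condition on a general flake. We impose the Berry--Mondragon condition on each cut bond; on the zigzag tube this is exactly the rule of~\cite{KN20}. The idea of an effective boundary condition determined by a half-space problem for each irrational normal comes from elliptic homogenization~\cite{GM}, and that of a two-scale limit in a boundary layer from~\cite{AC}. No Diophantine conditions are needed here.

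\section{Reminder: the honeycomb lattice and its two valleys}

For $p\in\R^2$ put $p^\pm=p_1\pm ip_2$, and let $\partial^\pm=\partial_1\pm i\partial_2$. Let
\[
e_1=(\tfrac12,\tfrac{\sqrt3}2),\qquad e_2=(\tfrac12,-\tfrac{\sqrt3}2),\qquad e_3=(-1,0).
\]
The differences $e_j-e_l$ generate a lattice $\Gamma$ with cell area $\omega=3\sqrt3/2$ and reciprocal lattice $\Gamma^*$. The honeycomb lattice with bond length $a$ consists of the sublattices $\Lambda_B=x_0+a\Gamma$ and $\Lambda_A=\Lambda_B+ae_1$. The point $x_0$ is arbitrary and may depend on $a$. The neighbors of $x\in\Lambda_B$ are the sites $x+ae_j$. As in~\cite{KN20}, the hopping parameter is normalized to $2/(3a)$.

Put $k=(0,-4\pi/(3\sqrt3))$ and $K=k/a$; note that $3k\in\Gamma^*$. The symbol $T(p)=\sum_je^{ia\ip{e_j}p}$ vanishes exactly at the \emph{Dirac points} $\pm K+a^{-1}\Gamma^*$. If $\rho(p)$ is the distance from $p$ to this set, then $|T(p)|\ge ca\rho(p)$. The numbers $c_j=ie^{i\ip k{e_j}}=-ie_j^+$ satisfy
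\begin{equation}\label{cj}
\sum_jc_j=0,\qquad \sum_jc_j\ip{e_j}p=-\frac{3i}2\,p^+ .
\end{equation}
To a continuous spinor $u=(u_B,u_A)$ we assign the lattice functions
\[
J_\pm u=e^{\pm i\ip Kx}u_B\ \text{ on }\Lambda_B,\qquad J_\pm u=ie^{\pm i\ip Kx}u_A\ \text{ on }\Lambda_A .
\]
By \eqref{cj}, hopping acts on $J_\pm u$ for smooth $u$, up to $O(a)$, as the Dirac operator
\[
D^\pm=-i\begin{pmatrix}0&\partial^\pm\\ \partial^\mp&0\end{pmatrix}
\]
acts on $u$. To include tubes, we allow the plane to be replaced by a cylinder $\R^2/\Z\ell$. In that case we consider only those $a$ for which $\ell\in a\Gamma$ and $e^{i\ip K\ell}=1$, as in~\cite{KN20}.

\section{Main results}

\subsection{Flakes and boundary conditions}

A \emph{flake} is a compact connected domain $X$ in the plane or the cylinder with smooth boundary $\partial X=Y_0\cup\dots\cup Y_N$, $N\ge1$. Let $n$ be the inward unit normal. Let $\kappa$ be a smooth nonvanishing real function on $\partial X$, continued nearby as a constant along normals. The Berry--Mondragon condition for $D^\pm$ is
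\begin{equation}\label{bm}
u_B=i\kappa n^\pm u_A\quad\text{on }\partial X .
\end{equation}
For $D^-$ it takes the form $(n_2-in_1)u_B=\kappa u_A$ used in~\cite{KN12}.

Let $X_a$ be the set of sites in $X$. We equip $\ell^2(X_a)$ with the inner product $(\psi,\varphi)=\omega a^2\sum\overline\psi\varphi$. Suppose that a site $x\in X_a$ has a neighbor $y\notin X_a$. Writing \eqref{bm} with the direction of the cut bond in place of the normal gives, in both valleys,
\[
\psi(y)=\kappa^{-1}\psi(x)\quad(x\in\Lambda_B),\qquad \psi(y)=-\kappa\,\psi(x)\quad(x\in\Lambda_A).
\]
On the zigzag tube with $\kappa=1$ at the left end and $\kappa=-1$ at the right end, this is the rule $\psi(y)=\psi(x)$ of~\cite{KN20}. In general it amounts to the on-site potential
\[
v=\nu/\kappa\ \text{ on }\Lambda_B,\qquad v=-\nu\kappa\ \text{ on }\Lambda_A,
\]
where $\nu(x)$ is the number of missing neighbors of $x$. Thus only the edge atoms carry a potential.

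A normal is \emph{rational} if it is orthogonal to a primitive vector $\gamma\in\Gamma$. It is of \emph{armchair type} if, in addition, $e^{i\ip k\gamma}=1$.

\begin{definition}\label{d1}
The flake is \emph{nonresonant} if the points of $\partial X$ with rational normal form, up to a set of zero length, finitely many straight pieces (possibly none), and none of these pieces is of armchair type.
\end{definition}

Every planar flake with real-analytic boundary is nonresonant, and so is the zigzag tube. An arbitrary smooth planar flake is nonresonant for all but countably many orientations relative to the lattice, because only countably many normals can occur on sets of positive length.

\subsection{The magnetic field and the Dirac spectral flow}

Let $\rA_t$, $t\in[0,1]$, be smooth curl-free vector potentials near $X$ that are continuously differentiable in $t$. We assume that $\rA_0=0$ and $\rA_1=-iU^{-1}\nabla U$ with $|U|=1$, so that the final fluxes are integer multiples of $2\pi$. The Hamiltonians are
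\begin{gather}
[H_t\psi](x)=\frac2{3a}\Bigl(\sum_{y\in X_a,\ y\sim x}e^{-i\int_x^y\rA_t}\psi(y)+v(x)\psi(x)\Bigr),\label{H}\\
D_t^\pm=D^\pm-\begin{pmatrix}0&\rA_t^\pm\\ \rA_t^\mp&0\end{pmatrix},\notag
\end{gather}
where $y\sim x$ means that $y$ is a neighbor of $x$. Orient $\partial X$ so that $X$ lies on the left, and put
\[
Q=\frac1{2\pi}\oint_{\{\kappa>0\}}\rA_1\in\Z .
\]

\begin{proposition}[{\cite[Theorem 1]{KN12}; see \cite{Pr2} for general surfaces}]\label{p1}
The operators $D^\pm_t$, defined on the spinors in $H^1(X)$ that satisfy \eqref{bm}, are self-adjoint with discrete spectrum, and $\spf\{D_t^\pm\}=\pm Q$.
\end{proposition}

We normalize the overall sign as in \cite[Proposition 1]{KN20}. It can be read off on the tube $0\le x_1\le L$, where $(1,-i)e^{ipx_2}$ is an eigenfunction with eigenvalue $\pm(p-\alpha)$ for the potential $(0,\alpha)$.

The lattice will produce coefficients that we only know to be measurable. Let $\cW^\pm$ be the space of $u\in L^2(X;\C^2)$ such that $D^\pm u\in L^2(X)$ and $u$ has a trace in $L^2(\partial X)$, in the sense that
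\begin{equation}\label{trace}
D^\pm(1_Xu)=1_XD^\pm u-i\,(n^\pm u_A,\,n^\mp u_B)\,\delta_{\partial X}.
\end{equation}
Its norm is $\norm u+\norm{D^\pm u}+\norm u_{L^2(\partial X)}$. We write $D^\pm_t[\kappa_*]$ for the operator on the elements of $\cW^\pm$ that satisfy \eqref{bm} with $\kappa_*$ in place of $\kappa$.

\begin{lemma}[see Sec.~\ref{A1} for the proof]\label{l1}
The embedding $\cW^\pm\subset L^2$ is compact. For $u\in\cW^\pm$ and smooth real $h$,
\begin{equation}\label{G}
\int_Xh\bigl[\overline{u_B}(D_t^\pm u)_B-\overline{(D_t^\pm u)_A}\,u_A\bigr]
=\int_{\partial X}ih\,n^\pm\overline{u_B}u_A+\int_Xi(\partial^\pm h)\overline{u_B}u_A .
\end{equation}
If $\kappa_*/\kappa$ is measurable and lies between two positive constants, then $D_t^\pm[\kappa_*]$ is self-adjoint, its graph norm is equivalent to the norm of $\cW^\pm$, and $\spf\{D_t^\pm[\kappa_*]\}=\pm Q$.
\end{lemma}

Note that the map $u\mapsto(\overline{u_B},-\overline{u_A})$ takes $D^-[\kappa_*]$ with potential $\rA$ to $D^+[\kappa_*]$ with potential $-\rA$. We call it \emph{time reversal}.

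\subsection{Partial spectral flow}

Let $\{B_t\}$ be a norm-resolvent continuous family of self-adjoint operators with discrete spectrum. Denote its spectral projections by $E(B_t,I)$, and let $\cV(B_t,\gamma,\gamma')$ be the spectral subspace for the interval between $\gamma$ and $\gamma'$. Let $P$ be the orthogonal projection onto a subspace $\cL$. For a finite-dimensional $\cV$, let $\dim_\cL\cV$ be the positive index of the form $(u,(2P-1)u)$ on $\cV$.

Fix $\delta>0$. A \emph{staircase} consists of a partition $0=t_0<\dots<t_{m+1}=1$ and levels $\gamma_1,\dots,\gamma_{m+1}\in(-\delta,\delta)$ such that $\gamma_1=\gamma_{m+1}$ and $\gamma_j\notin\Spec B_t$ for $t\in[t_{j-1},t_j]$. It has \emph{margin} $\eta$ if $\dist(\gamma_j,\Spec B_t)\ge\eta$ for these $t$. Consider the sum
\begin{equation}\label{sum}
\sum_{j=1}^m\sign(\gamma_j-\gamma_{j+1})\,\dim_\cL\cV(B_{t_j},\gamma_j,\gamma_{j+1}).
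\end{equation}
If $\cL$ is the whole space and $B_0$ and $B_1$ are isospectral, then \eqref{sum} equals $\spf\{B_t\}$ for every staircase.

Following \cite{KN20}, call the family \emph{$\cL$-tame} if, for some $\delta$,
\begin{equation}\label{tame}
\norm{[P,E(B_t,I)]}<\tfrac14
\end{equation}
for all $t$ and all intervals $I\subset(-\delta,\delta)$. The \emph{partial spectral flow} $\spf_\cL\{B_t\}$ is then the sum \eqref{sum} with $\gamma_1=0$, or with $\gamma_1$ just below zero if $B_0$ or $B_1$ has a kernel. It does not depend on the staircase \cite[Theorem 1]{KN20}.

Tameness is fragile. When a level of one valley meets a level of the other, an arbitrarily weak coupling can mix the two eigenvectors in equal parts. We therefore also use a version that does not separate very close levels.

\begin{definition}\label{d2}
We write $\spf^\eta_\cL\{B_t\}=q$ (\emph{partial spectral flow at resolution $\eta$} in the window $(-\delta,\delta)$) if the following conditions hold.
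\begin{enumerate}
\item[(i)] Inequality \eqref{tame} holds for all $t$ and all intervals $I$ whose endpoints lie in $(-\delta,\delta)$ at distance at least $\eta$ from $\Spec B_t$.
\item[(ii)] Staircases with margin $\eta$ exist, and \eqref{sum} equals $q$ for each of them.
\end{enumerate}
\end{definition}

\subsection{Aharonov--Bohm effect on the lattice}

Fix finite-dimensional spaces $\mathcal E_1\subset\mathcal E_2\subset\cdots$ of continuous spinors whose union is dense in $L^2(X;\C^2)$. The \emph{valley subspaces} of $\ell^2(X_a)$ and the remainder are
\[
\cL_\pm=J_\pm\mathcal E_d,\qquad \cL_0=(\cL_++\cL_-)^\perp .
\]
The subspaces in \cite{KN20} are of this form, with $\mathcal E_d$ spanned by Fourier modes.

\begin{theorem}\label{t1}
Let $X$ be nonresonant. For every $\delta>0$ there exist $d_0$ and $\eta_0>0$ such that, if $d\ge d_0$ and $0<\eta\le\eta_0$, then for all sufficiently small $a$
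\[
\spf^\eta_{\cL_\pm}\{H_t\}=\spf\{D^\pm_t\}=\pm Q,\qquad \spf^\eta_{\cL_0}\{H_t\}=0 .
\]
If $Q\ne0$, then $\min_t\dist(\lambda,\Spec H_t)\to0$ as $a\to0$ for every $\lambda\in\R$.
\end{theorem}

The next theorem is the conjecture in the original terms of \cite{KN20}. For $\theta\in(0,\infty)^{N+1}$, let $\theta\kappa$ be the function equal to $\theta_j\kappa$ on $Y_j$.

\begin{theorem}\label{t2}
Let $X$ be nonresonant, and fix $\kappa$ and $\{\rA_t\}$. For all $\theta$ outside a closed set of measure zero, the Hamiltonians \eqref{H} with coefficient $\theta\kappa$ have the following property. There exist $\delta>0$ and $d_0$ such that, for $d\ge d_0$ and all sufficiently small $a$, the family $\{H_t\}$ is $\cL_+$-, $\cL_-$-, and $\cL_0$-tame in the window $(-\delta,\delta)$, and
\[
\spf_{\cL_\pm}\{H_t\}=\spf\{D^\pm_t\}=\pm Q,\qquad \spf_{\cL_0}\{H_t\}=0 .
\]
In particular, if $Q\neq0$, then zero is an eigenvalue of $H_t$ for some $t$.
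\end{theorem}

Neither nonresonance nor the exceptional set can simply be omitted.

\begin{theorem}\label{t3}
\textup{(a)} Let $X$ be a straight tube with armchair ends \textup($\ell$ parallel to $e_3$\textup), and let $\kappa=1$ at one end and $\kappa=-1$ at the other. There is a $c>0$ such that $H_t$ has no spectrum in $(-c,c)$ for any flux, provided that $a$ is small and the number of atomic rows parallel to $\ell$ is not divisible by $3$.

\textup{(b)} Let $X=\{1\le|x|\le2\}$, with the origin at the center of a hexagon. There are smooth functions $\kappa$, arbitrarily $C^\infty$-close to $1$ on the outer circle and to $-1$ on the inner circle, such that for all sufficiently small $a$ the operator $H_t$ is invertible for every flux.
\end{theorem}

In both examples one flux quantum gives $|Q|=1$. However, the constant staircase $\gamma\equiv0$ shows that $\spf_\cL\{H_t\}=0$ for every subspace $\cL$. In case (a), the conclusion of Theorem~\ref{t1} fails as well.

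\begin{remark}
The zigzag tube with $\kappa=\pm1$ is itself an exceptional case in Theorem~\ref{t2}, since both valleys have a zero mode at $t=0$. Its tameness, proved in \cite{KN20}, relies on rotational symmetry. For this particular family we recover the result of \cite{KN20} in the form of Theorem~\ref{t1}.
\end{remark}

\subsection{Continuum limit}

We use discrete convergence in the sense of Stummel~\cite{St}. For a continuous pair $\bu=(u^+,u^-)\in L^2(X;\C^2)^2$, put $J\bu=J_+u^++J_-u^-$. Then $\norm{J\bu}\to\norm\bu$ as $a\to0$, because the cross terms oscillate. For $\psi_a\in\ell^2(X_a)$ and $\bu\in L^2$, we write $\psi_a\rightharpoonup\bu$ if $\psi_a$ is bounded and $(J\bw,\psi_a)\to(\bw,\bu)$ for all continuous $\bw$. We write $\psi_a\to\bu$ if, in addition, $\norm{\psi_a}\to\norm\bu$. Bounded sequences have weakly convergent subsequences, and the inner product of a weakly and a strongly convergent sequence converges. Every $\bu$ is a strong limit.

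\begin{theorem}[see Sec.~\ref{S4} for the proof]\label{t4}
Let $X$ be nonresonant. There is a finite set $\mathcal B$ of measurable functions $\beta\colon\partial X\to[C^{-1},C]$, depending only on $X$, with the following property. Every sequence $a\to0$ has a subsequence and a $\beta\in\mathcal B$ for which $t_a\to t$ and $\varphi_a\rightharpoonup\bw$ imply
\[
(H_{t_a}\pm i)^{-1}\varphi_a\to(\D_t\pm i)^{-1}\bw,\qquad \D_t=D^+_t[\beta\kappa]\oplus D^-_t[\beta\kappa].
\]
If $\partial X$ has no straight pieces with rational normal, then $\mathcal B$ consists of one function, which depends on $x$ only through $n(x)$, and no subsequence is needed.
\end{theorem}

To prove a statement for all small $a$, it suffices to prove it along each such subsequence, with constants chosen uniformly over $\mathcal B$. We do so without further mention.

\begin{corollary}\label{c1}
Let $t_a\to t$. Bounded sequences of eigenvalues of $H_{t_a}$ accumulate only in $\Spec\D_t$. If $\gamma,\gamma'\notin\Spec\D_t$, then any orthonormal basis of $\cV(\D_t,\gamma,\gamma')$ is the strong limit of orthonormal bases of $\cV(H_{t_a},\gamma,\gamma')$.
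\end{corollary}

\begin{proof}
Let $\psi_a\rightharpoonup\bu$ be unit eigenvectors with eigenvalues $\lambda_a\to\lambda$. Since $\psi_a=(\lambda_a+i)(H_{t_a}+i)^{-1}\psi_a$, the convergence is strong and $\D_t\bu=\lambda\bu$. Orthonormality is preserved in the limit. This proves the first assertion and shows that $\dim\cV(H_{t_a},\gamma,\gamma')\le\dim\cV(\D_t,\gamma,\gamma')$ for small $a$.

By the Stone--Weierstrass theorem, Theorem~\ref{t4} extends to $F(H_{t_a})$ for all $F\in C_0(\R)$. Let $F$ be the indicator of the interval, smoothed near its endpoints. Apply $F(H_{t_a})$ to sequences converging to the basis vectors and orthonormalize.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}\label{S36}

\step{A} Put $\varepsilon=1/20$, and let $\Pi_d$ be the orthogonal projection onto $\mathcal E_d$. Consider the unit vectors in the spectral subspaces of the operators $D_t^\pm[\beta\kappa]$ for the interval $[-2\delta,2\delta]$, where $t\in[0,1]$ and $\beta\in\mathcal B$. By Lemma~\ref{l1}, they form a precompact set in $L^2$. Choose $d_0$ so that $\norm{(1-\Pi_d)u}\le\varepsilon/2$ on this set for $d\ge d_0$.

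Let $P_\pm$ and $P_0$ be the projections onto $\cL_\pm$ and $\cL_0$. The maps $J_\pm$ are asymptotically isometric on $\mathcal E_d$. Hence $\psi_a\to\bu$ implies $P_+\psi_a\to(\Pi_du^+,0)$ and $P_-\psi_a\to(0,\Pi_du^-)$.

\step{B} Let $t_a\to t$, and let $\gamma,\gamma'\in[-2\delta,2\delta]$ lie outside $\Spec\D_t$. Take a basis of $\cV(\D_t,\gamma,\gamma')$ each of whose vectors belongs to one valley. By Corollary~\ref{c1}, the projection $E$ onto $\cV=\cV(H_{t_a},\gamma,\gamma')$ splits into an orthogonal sum $E_++E_-$ such that, for small $a$,
\begin{equation}\label{split}
\operatorname{rank}E_\pm=\dim\cV(D^\pm_t[\beta\kappa],\gamma,\gamma'),\qquad
\norm{(1-P_\pm)E_\pm}\le\varepsilon,\qquad\norm{P_\pm E_\mp}\le\varepsilon .
\end{equation}
Thus $\norm{P_\pm E-E_\pm}\le2\varepsilon$ and $\norm{P_0E}\le2\varepsilon$. It follows that the commutators of $E$ with $P_\pm$ and $P_0$ have norm at most $4\varepsilon<1/4$. On $\cV$, the form of $2P_\pm-1$ differs from that of $E_\pm-E_\mp$ by at most $4\varepsilon<1$. Therefore
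\begin{equation}\label{dims}
\dim_{\cL_\pm}\cV=\dim\cV(D^\pm_t[\beta\kappa],\gamma,\gamma'),\qquad\dim_{\cL_0}\cV=0 .
\end{equation}

\step{C} Fix $\eta>0$. We claim that the following holds for small $a$, simultaneously for all $t$. If $\gamma,\gamma'\in(-\delta,\delta)$ are at distance at least $\eta$ from $\Spec H_t$, then they lie outside $\Spec\D_t$, and \eqref{tame} and \eqref{dims} hold for $\cV(H_t,\gamma,\gamma')$.

If not, take counterexamples with $(t_a,\gamma_a,\gamma_a')\to(t,\gamma,\gamma')$. By Corollary~\ref{c1}, $\gamma$ and $\gamma'$ lie outside $\Spec\D_t$. For small $a$, replacing $\gamma_a,\gamma_a'$ by $\gamma,\gamma'$ does not change the spectral subspace of $H_{t_a}$, and the dimensions for the Dirac operators are locally constant. This contradicts step~B.

Consequently, a staircase with margin $\eta$ for $\{H_t\}$ is also a staircase for $\{D^\pm_t[\beta\kappa]\}$. By \eqref{dims} and Lemma~\ref{l1}, the sum \eqref{sum} equals $\pm Q$ for $\cL_\pm$ and $0$ for $\cL_0$.

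\step{D} Fix a staircase for $\{\D_t\}$. It has some margin $2\eta_0>0$. By Corollary~\ref{c1} and the compactness of $[0,1]$, it has margin $\eta_0$ for $\{H_t\}$ when $a$ is small. This proves the formulas.

Finally, if $Q\ne0$, then every $\lambda$ belongs to $\Spec\D_t$ for some $t$, since otherwise the constant staircase $\lambda$ would give $Q=0$. Corollary~\ref{c1} now gives the last assertion. \qed

\subsection{Proof of Theorem~\ref{t2}}\label{S37}

\step{A} Call $\theta$ \emph{exceptional} if, for some $\beta\in\mathcal B$ and some $t$, both operators $D_t^\pm[\beta\theta\kappa]$ have a kernel. The exceptional set is closed by the resolvent continuity proved in Sec.~\ref{A1}.

Suppose that $\theta$ is not exceptional. By time reversal and gauge equivalence, $\D_0$ and $\D_1$ are invertible. By compactness, there is a $\delta>0$ such that for each $t$ at most one valley has spectrum in $[-2\delta,2\delta]$.

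Let $t_a\to t$, and choose $\gamma\in(-2\delta,-\delta)$ and $\gamma'\in(\delta,2\delta)$ outside $\Spec\D_t$. Then one of the projections $E_\pm$ in \eqref{split} is zero. So for each $P\in\{P_+,P_-,P_0\}$ we have $\norm{PE}\le\varepsilon$ or $\norm{(1-P)E}\le\varepsilon$. These inequalities pass to all subprojections $E'$ of $E$ and give $\norm{[P,E']}\le2\varepsilon$. As the sequence $t_a$ is arbitrary, the family is tame for small $a$. Steps C and D of Sec.~\ref{S36}, applied to a staircase with $\gamma_1=0$, give the partial spectral flows.

It remains to show that the exceptional set has measure zero. We fix $\kappa_*=\beta\kappa$.

\step{B} Let $h$ be harmonic in $X$ and constant on each $Y_j$. Then $\nabla^\perp h=(-\partial_2h,\partial_1h)$ is curl-free. If all its periods vanish, then $\int|\nabla h|^2=0$. Hence the periods over $Y_1,\dots,Y_N$ identify the space of such $h$, modulo constants, with $\R^N$. Every curl-free potential is gauge equivalent to the field $\nabla^\perp h$ with the same periods.

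Take $h=\frac12\log\theta_j$ on $Y_j$, and let $c\in\R^N$ be the period vector of $\nabla^\perp h$. Then $c$ is a linear surjective function of $(\log\theta_j)$. Since $(\nabla^\perp h)^\pm=\pm i\partial^\pm h$, the substitution $u=(e^h\tilde u_B,e^{-h}\tilde u_A)$ identifies the kernel of $D^\pm[\theta\kappa_*]$ with potential $\rA$ and the kernel of $D^\pm[\kappa_*]$ with potential $\rA\mp\nabla^\perp h$. In other words, the edge strengths act as a flux with opposite signs in the two valleys.

Let $Z^\pm\subset\R^N$ be the set of period vectors for which $D^\pm[\kappa_*]$ has a kernel, and let $\Phi(t)$ be the period vector of $\rA_t$. We must show that the set of $c$ satisfying
\begin{equation}\label{bad}
\Phi(t)-c\in Z^+,\qquad\Phi(t)+c\in Z^-\qquad\text{for some }t
\end{equation}
has measure zero.

\step{C} Let $u\ne0$ be a zero mode of $D^\pm[\kappa_*]$ with a curl-free potential. Let $\dot D^\pm$ be the derivative of the operator when the potential moves in the direction $\nabla^\perp h$. By \eqref{G} and \eqref{bm},
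\begin{equation}\label{cross}
(u,\dot D^\pm u)=\mp2\Re\int_Xi(\partial^\pm h)\overline{u_B}u_A=\pm2\int_{\partial X}h\kappa_*|u_A|^2 .
\end{equation}
The trace of $u$ is not zero. Otherwise, by \eqref{trace}, the components of $1_Xu$ would be holomorphic or antiholomorphic across $\partial X$ after a local gauge transformation, and so $u$ would vanish. Thus \eqref{cross} is nonzero if $h\kappa>0$ on $\partial X$.

It follows that $Z^\pm$ has no interior points. Indeed, otherwise the kernel would have constant positive dimension on some open set, and zero modes would depend smoothly on the periods there. Differentiation would give $(u,\dot D^\pm u)=0$ in all directions, including the one with $h=\sign\kappa$ on $\partial X$.

By analytic perturbation theory \cite[Ch.~VII]{Ka}, $Z^\pm$ is locally the zero set of a real-analytic function $F$, namely the determinant of the operator on its spectral subspace near zero. We have just seen that $F\not\equiv0$. Hence $Z^\pm$ is covered by countably many smooth hypersurfaces of the form $\{\partial^\alpha F=0,\ \nabla\partial^\alpha F\ne0\}$.

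\step{D} Fix one such hypersurface $\Sigma^\pm$ for each sign, and extend $\Phi$ to a $C^1$ path on an open interval. The sets $M^\pm=\{(t,c):\Phi(t)\mp c\in\Sigma^\pm\}$ are $C^1$ manifolds of dimension $N$. By Sard's theorem, the critical values of their projections to the $c$-space have measure zero.

Near a point $(t,c)\in M^+\cap M^-$ that is regular for both projections, $M^\pm$ is a graph $t=\tau_\pm(c)$. Implicit differentiation shows that the derivative of $\tau_\pm$ at this point along the vector $\dot\Phi(t)$ equals $\pm1$. Hence $\{\tau_+=\tau_-\}$ is locally a hypersurface. Countably many such neighborhoods suffice, and so the set \eqref{bad} has measure zero. \qed

\subsection{Proof of Theorem~\ref{t3}}

Part (a) is a transfer matrix computation, given in Sec.~\ref{A4}. Here we prove (b). By gauge invariance we may take $\rA_t=t\nabla\vartheta$, $t\in\R$, where $\vartheta$ is the polar angle. Let $\sigma=1$ on $\Lambda_B$ and $\sigma=-1$ on $\Lambda_A$. Hopping anticommutes with $\sigma$, and so for every flake and every real function $h$
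\begin{equation}\label{chiral}
\Re(h\sigma\psi,H_t\psi)=\frac2{3a}(\psi,h\sigma v\psi)+\frac12(\psi,\sigma[h,H_t]\psi).
\end{equation}

\step{A} Let $\kappa=\pm e^\chi$, with the plus sign on the outer circle, where $\chi$ is a smooth odd function on $\partial X$. Then $\kappa(-x)=1/\kappa(x)$. The inversion $x\mapsto-x$ exchanges the sublattices, commutes with hopping, and changes the sign of $v$. Its product with $\sigma$ therefore anticommutes with $H_t$. Since $|X_a|$ is even, $\dim\ker H_t$ is even. Moreover, $\overline{H_t}=H_{-t}$, and $H_{t+1}$ is gauge equivalent to $H_t$. Thus $\dim\ker H_t$ is an even, $1$-periodic function of $t$.

\step{B} We choose $\chi$ so that $H_0$ and $H_{1/2}$ are invertible for all small $a$. For fixed $a$ and $t$, $\det H_t$ is a Laurent polynomial in finitely many independent values of $\kappa$, one for each antipodal pair of relevant boundary points.

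This polynomial is nonzero when all the variables equal $1$. Indeed, in that case $\sigma v=\nu$, and \eqref{chiral} with $h=1$ shows that a zero mode $\psi$ vanishes wherever $\nu>0$. If $y$ is a rightmost point of the support of $\psi$ in $\Lambda_A$, then the equation at the site $y-ae_3$ gives $\psi(y)=0$. So $\psi=0$ on $\Lambda_A$, and similarly on $\Lambda_B$.

Hence $\det H_0\det H_{1/2}\neq0$ for an open dense set of odd $\chi\in C^\infty(\partial X)$. The matrix $aH_t$ depends on $a$ only through the finite set $a^{-1}X_a$, for which there are countably many possibilities. Baire's theorem gives arbitrarily small functions $\chi$ that work for all small $a$.

\step{C} We have $\nabla\vartheta=\nabla^\perp h$ with $h=\log(|x|/\sqrt2)$, and $h\kappa>0$ on $\partial X$. By \eqref{cross}, every eigenvalue of $D_t^+[\beta\kappa]$ that reaches zero crosses it upward with nonzero speed. The spectral flow over a period has modulus $1$. So this operator has a kernel for exactly one value $t_0$ modulo $1$, and the kernel is spanned by a single unit vector $u$. By time reversal, the same holds for $D_t^-[\beta\kappa]$ with $-t_0$ in place of $t_0$.

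\step{D} Suppose that $\ker H_{t_a}\ne0$ along a sequence $a\to0$. We may assume that $t_a\to t_*$. By step A and Corollary~\ref{c1}, $\dim\ker\D_{t_*}\ge2$. Hence $t_*\equiv t_0\equiv-t_0\pmod 1$, so that $2t_*\in\Z$, and this dimension is exactly $2$. By step B, $t_a\ne t_*$. By step A, $H_{t_a'}$ also has a kernel, where $t_a'=2t_*-t_a\neq t_a$.

By Corollary~\ref{c1}, each of these two kernels is the whole spectral subspace near zero. They therefore contain vectors $\psi_a$ and $\psi_a'$ that both converge to $(u,0)$, where $u$ spans $\ker D^+_{t_*}[\beta\kappa]$. The difference quotients of $H_t$ are uniformly bounded and converge to $\dot\D$ on smooth spinors with interior support. Thus
\[
0=\Bigl(\psi_a',\frac{H_{t_a}-H_{t_a'}}{t_a-t_a'}\psi_a\Bigr)\longrightarrow(u,\dot D^+u)>0,
\]
which is a contradiction. \qed

\section{Continuum limit: Details}\label{S4}

We first bound low-energy states near the edge, then study the problem that governs their boundary layer, and finally pass to the limit. Let $\varrho$ be the signed distance to $\partial X$, positive inside, and let $x^*$ be the boundary point nearest to $x$. Lattice functions are extended by zero outside $X_a$.

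\subsection{A priori estimates}

Apply \eqref{chiral} with a smooth $h$ equal to $\sign\kappa$ near $\partial X$. Since $h\sigma v\ge c\nu$ and $\norm{[h,H_t]}\le C$, we obtain
\begin{equation}\label{edge}
a\sum_{x\in X_a}\nu(x)|\psi(x)|^2\le C\bigl(\norm\psi\,\norm{H_t\psi}+\norm\psi^2\bigr).
\end{equation}
This estimate is insensitive to the arrangement of atoms along the edge. Note also that $\norm{H_t-H_0}\le C$.

\begin{lemma}[see Sec.~\ref{A2} for the proof]\label{l2}
Let $\norm{\psi_a}+\norm{H_0\psi_a}\le C$ and $\psi_a\rightharpoonup\bu$. Then $\psi_a\to\bu$. Moreover, there is a $C'$ such that, for every integer $L\ge1$,
\begin{equation}\label{strip}
\limsup_{a\to0}\ a\sum_{\varrho(x)\le La}|\psi_a(x)|^2\le C'L .
\end{equation}
\end{lemma}

\subsection{The half-line problem}

Fix a unit vector $n$ and a real number $\kappa\ne0$, and put $s_j=\ip{e_j}n$. We define measures $\mu_B$ and $\mu_A$ on $\R$ that describe the distances of the atoms from the edge.

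If $n$ is irrational, both are Lebesgue measure. If $n$ is rational, then $\ip\Gamma n=b\Z$ with $0<b\le3/2$. In this case we fix an \emph{offset} $r_0\in[0,b)$. The measure $\mu_B$ gives mass $b$ to each point of $r_0+b\Z$, and $\mu_A$ is its translate by $s_1$, or equivalently by any $s_j$. Put
\[
\nu_B(r)=\#\{j:r+s_j<0\},\qquad\nu_A(r)=\#\{j:r-s_j<0\}.
\]
A \emph{profile} is a pair of functions $f_S\in L^2((1+r^2)^{-1}\mu_S)$, $S=B,A$, vanishing for $r<0$, such that the functions
\begin{equation}\label{gdef}
g_B(r)=\sum_jc_jf_A(r+s_j),\qquad g_A(r)=\sum_j\overline{c_j}f_B(r-s_j)
\end{equation}
satisfy
\begin{equation}\label{prof}
g_B=-\kappa^{-1}\nu_Bf_B,\qquad g_A=\kappa\nu_Af_A\qquad\text{for }r\ge0 .
\end{equation}
Then $g_B$ and $g_A$ are supported in $[-1,1]$. We define the \emph{tail} $f^\infty\in\C^2$ of the profile by
\begin{equation}\label{tail}
\int g_B\,d\mu_B=-\frac{3i}2n^+f_A^\infty,\qquad\int g_A\,d\mu_A=-\frac{3i}2n^-f_B^\infty .
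\end{equation}
If $f$ has a limit at $+\infty$, then that limit is $f^\infty$, by \eqref{cj}. For rational $n$, the problem depends on $r_0$ only through the integer $\lfloor(r_0+s_1)/b\rfloor$. We call this integer the \emph{termination}; it takes at most two values.

\begin{lemma}\label{l3}
Let $n$ be not of armchair type. There is a number $\beta\in[C^{-1},C]$, depending only on $n$ and the termination, such that every profile satisfies
\[
f_B^\infty=i\beta\kappa n^+f_A^\infty .
\]
The constant $C$ is absolute, and $\beta$ is a Borel function on the set of irrational $n$.
\end{lemma}

\begin{proof}
Dividing $f_B$ by $\kappa$, we may assume that $\kappa=1$. The main point is the identity
\begin{equation}\label{flux}
\int\overline{f_B}\,g_B\,d\mu_B-\int\overline{g_A}f_A\,d\mu_A=-\frac{3i}2n^+\overline{f_B^\infty}f_A^\infty .
\end{equation}
Suppose first that $f$ is any pair converging rapidly to $0$ at $-\infty$ and to $f^\infty$ at $+\infty$, with $g$ given by \eqref{gdef}. The left-hand side, with both integrals cut off at $R$, equals
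\[
\sum_jc_j\int_{R-s_j}^R\overline{f_B(r)}f_A(r+s_j)\,d\mu_B .
\]
By \eqref{cj}, this tends to the right-hand side. In the discrete case, the signed measure of $(R-s_j,R]$ differs from $s_j$ by a number independent of $j$, which does not contribute because $\sum c_j=0$.

We now reduce to this situation. The two operators in \eqref{gdef} have the symbols $\tau$ and $\overline\tau$, where
\[
\tau(\xi)=\sum_jc_je^{i\xi s_j}=i\sum_je^{i\ip{k+\xi n}{e_j}},\qquad\tau'(0)=\tfrac32n^+\ne0 .
\]
For real $\xi$, we have $\tau(\xi)=0$ exactly when $\xi n\in\Gamma^*$ or $\xi n\in k+\Gamma^*$. The second case means scattering into the other valley. It is impossible for a rational $n$ that is not of armchair type, as one sees by pairing with the primitive tangent vector. For such $n$, the components of $f$ satisfy, for large $r$, recurrences whose only characteristic root on the unit circle is the simple root $1$. Since $f$ grows at most polynomially, it converges exponentially, and \eqref{flux} follows.

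For irrational $n$, both cases imply $3\xi n\in\Gamma^*$. So $\xi=0$ is the only real zero, and $\xi/\tau(\xi)$ is smooth on $\R$. Let $\phi_\epsilon(r)=\epsilon^{-1}\phi(r/\epsilon)$, where $\phi$ is real and even, $\widehat\phi\in C_c^\infty$, and $\int\phi=1$. Put $F=\phi_\epsilon*f$. The equation $\tau\widehat{f_A}=\widehat{g_B}$ gives
\[
\xi\widehat{F_A}=\frac\xi{\tau(\xi)}\,\widehat{\phi_\epsilon}\,\widehat{g_B}\in C_c^\infty(\R),
\]
and similarly for $F_B$. Thus $F'$ is a Schwartz function. Also $F\to0$ at $-\infty$, by the support and growth conditions on $f$. The limit of $F$ at $+\infty$ is $f^\infty$, because $\int\phi_\epsilon*g=\int g$. Hence \eqref{flux} holds with $f,g$ replaced by $F,\phi_\epsilon*g$. Since $\phi_\epsilon*\phi_\epsilon*f\to f$ in $L^2_{\mathrm{loc}}$ and $g$ has compact support, letting $\epsilon\to0$ proves \eqref{flux}.

By \eqref{prof} and \eqref{flux},
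\[
\frac{3i}2n^+\overline{f_B^\infty}f_A^\infty=\mathcal I:=\int\nu_B|f_B|^2d\mu_B+\int\nu_A|f_A|^2d\mu_A .
\]
For $r<0$, the sums \eqref{gdef} involve nonzero values of $f_S$ only at points where $\nu_S\ge1$. Together with \eqref{prof} and \eqref{tail}, this gives $|f^\infty|^2\le C\norm g^2\le C\mathcal I$. Thus $f_A^\infty=0$ forces $f^\infty=0$, and the tails form a linear space of dimension at most one. If this space is zero, put $\beta=1$. Otherwise it is spanned by a vector $(i\beta n^+,1)$, for which $\mathcal I=\frac32\overline\beta$. So $\beta$ is real and $1+\beta^2\le C\beta$, which gives the bounds.

Finally, consider the pairs $(n,\beta)$ for which the problem with Lebesgue measure has a profile of norm at most $M$ with tail $(i\beta n^+,1)$. By weak compactness they form a closed set. Taking the union over $M\in\mathbb N$ shows that $\beta$ is Borel.
\end{proof}

\subsection{Proof of Theorem~\ref{t4}}

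\step{A} Pass to a subsequence along which the termination is constant on each straight piece in Definition~\ref{d1}. Lemma~\ref{l3} then defines $\beta(x)$ almost everywhere, and finitely many functions arise in this way.

Away from the straight pieces, put $r(x)=\varrho(x)/a$. On each straight piece, add a bounded constant to $\varrho/a$ so that the offset becomes independent of $a$ and the termination is unchanged. In both cases, a site lies in $X$ exactly when $r(x)\ge0$. Let $\partial'X$ be the boundary with the endpoints of the straight pieces removed. Define measures on $\partial'X\times\R$ by
\[
m_{S,a}=\omega a\sum_{x\in\Lambda_S,\ x\text{ near }\partial X}\delta_{(x^*,\,r(x))} .
\]

\begin{lemma}[see Sec.~\ref{A3} for the proof]\label{l4}
The measures $m_{S,a}$ converge vaguely to $m_S=ds(x)\,d\mu_S(r)$. Here $ds$ is arc length and $\mu_S$ corresponds to the normal $n(x)$.
\end{lemma}

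\step{B} Suppose that $\psi_a\rightharpoonup\bu$ and $H_0\psi_a\rightharpoonup\bw$. We claim that $\bu$ lies in the domain of $\D_0$ and that $\D_0\bu=\bw$. Since $H_0$ is real, complex conjugation and time reversal reduce the claim to the component $u^+$.

Let $\varphi=e^{-i\ip Kx}\psi_a$ on $\Lambda_B$ and $\varphi=-ie^{-i\ip Kx}\psi_a$ on $\Lambda_A$, and define $w_a$ from $H_0\psi_a$ in the same way. On the whole lattice,
\begin{equation}\label{lat}
\begin{aligned}
\sum_jc_j\varphi(x+ae_j)&=\tfrac{3a}2w_a(x)+G(x),&&x\in\Lambda_B,\\
\sum_j\overline{c_j}\varphi(x-ae_j)&=\tfrac{3a}2w_a(x)+G(x),&&x\in\Lambda_A .
\end{aligned}
\end{equation}
Here $G=-v\varphi$ on $X_a$, and outside $X_a$ the function $G$ is defined by \eqref{lat}. It is supported in $\{|\varrho|\le a\}$, and $a\sum|G|^2\le C$ by \eqref{edge}.

By \eqref{strip}, Lemma~\ref{l4}, and the Cauchy--Schwarz inequality, the measures $\varphi\,m_{S,a}$ converge vaguely along a subsequence to $f_S\,m_S$, where
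\[
\int_{r\le L}|f_S|^2\,dm_S\le CL\quad(L\ge1),\qquad f_S=0\quad\text{for }r<0 .
\]
Thus $f_S(x,\cdot)\in L^2((1+r^2)^{-1}\mu_S)$ for almost every $x$.

\step{C} Integrate \eqref{lat} against $F\,m_{S,a}$, where $F\in C_c(\partial'X\times\R)$. The term with $w_a$ is $O(\sqrt a)$. Since $r(x\pm ae_j)=r(x)\pm s_j(x^*)+O(a)$, the left-hand side tends to $\int Fg_S\,dm_S$, where $g_S(x,\cdot)$ is given by \eqref{gdef} with $n=n(x)$. Hence
\begin{equation}\label{Gconv}
G\,m_{S,a}\to g_S\,m_S .
\end{equation}
On a straight piece, $\nu(x)=\nu_S(r(x))$ exactly. Elsewhere the same is true for small $a$ on any compact set that avoids the curves $r=0$ and $r=\pm s_j(x)$, and these curves have $m_S$-measure zero. So the relation $G=-v\varphi$ passes to the limit and gives \eqref{prof} with $\kappa=\kappa(x)$. Thus $f(x,\cdot)$ is a profile for almost every $x$. Its tail $f^\infty(x)$ belongs to $L^2(\partial X)$, and $f_B^\infty=i\beta\kappa n^+f_A^\infty$ by Lemma~\ref{l3}.

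\step{D} Now multiply \eqref{lat} by $\frac23\omega a\,\chi(x)$, where $\chi$ is a smooth test function on the plane or cylinder, and sum over the sublattice. On the left, move the shifts onto $\chi$ and use \eqref{cj}. On the right, use \eqref{Gconv} and \eqref{tail}. Arcs of length $\epsilon$ around the removed endpoints contribute only $O(\sqrt\epsilon)$, because $a\sum|G|^2\le C$. In the limit,
\[
D^+(1_Xu^+)=1_Xw^+-i\,(n^+f_A^\infty,\,n^-f_B^\infty)\,\delta_{\partial X}.
\]
By \eqref{trace}, $u^+$ belongs to $\cW^+$ and has trace $f^\infty$. This proves the claim in step~B.

\step{E} Finally, let $t_a\to t$, $\varphi_a\rightharpoonup\bw$, and $\psi_a=(H_{t_a}\pm i)^{-1}\varphi_a$. Both $\psi_a$ and $H_0\psi_a$ are bounded. By Lemma~\ref{l2}, a subsequence converges strongly to some $\bu$.

The operators $H_{t_a}-H_0$ are uniformly bounded. By \eqref{cj}, they converge to the multiplication operator $\D_t-\D_0$ on smooth spinors with interior support. Hence $(H_{t_a}-H_0)\psi_a\rightharpoonup(\D_t-\D_0)\bu$, and step~B gives $(\D_t\pm i)\bu=\bw$. By Lemma~\ref{l1}, this equation determines $\bu$, so the whole sequence converges. \qed

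\section{Conclusions}

On a nonresonant flake, an atomically sharp edge does not mix the valleys in the continuum limit. Its microscopic structure only multiplies the Berry--Mondragon coefficient by a positive factor, and the spectral flow does not feel this factor. The Dirac prediction therefore holds on the lattice at every sufficiently fine fixed energy resolution.

Exact crossings of the Fermi energy are more delicate. They are guaranteed when the two valleys cross at different moments, which happens for almost all edge strengths. When the valleys cross simultaneously, the crossing may be avoided, although by Theorem~\ref{t1} the gap then tends to zero with $a$. An armchair edge can keep the gap open even in the limit.

We have not obtained a rate of convergence or a closed formula for $\beta$. We also make no general claim about boundaries with corners, or about smooth boundaries that fail Definition~\ref{d1}.

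\appendix
\section{Some technical computations}

\subsection{Proof of Lemma~\ref{l1}}\label{A1}

The right-hand side of \eqref{trace} belongs to $H^{-3/4}$. By ellipticity, $1_Xu\in H^{1/4}$, and the embedding is compact.

The space $H^1(X)$ is dense in $\cW^\pm$, by the standard argument for noncharacteristic boundaries~\cite{LP}. Localize, flatten the boundary, and mollify in the tangential variable. The traces converge in $L^2$, and the images under $D^\pm$ converge by Friedrichs' lemma. The mollified functions lie in $H^1$, because the equation expresses the normal derivative through the tangential one. The bracket in \eqref{G} equals $-i\partial^\pm(\overline{u_B}u_A)$, so \eqref{G} follows by integration by parts and density.

Let $\kappa_s=(1-s)\kappa+s\kappa_*$, $s\in[0,1]$. For $z\in\{i,-i\}$, consider the bounded operator
\[
\mathcal A_s\colon\cW^\pm\to L^2(X;\C^2)\oplus L^2(\partial X),\qquad
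u\mapsto(w,y)=\bigl((D_t^\pm-z)u,\ u_B-i\kappa_sn^\pm u_A\bigr).
\]
On the boundary, $in^\pm\overline{u_B}u_A=\kappa_s|u_A|^2+in^\pm\overline yu_A$. Write $\norm\cdot_\partial$ for the norm in $L^2(\partial X)$. The imaginary part of \eqref{G} with $h=1$ gives
\[
\norm u^2\le\norm u\norm w+\norm y_\partial\norm{u_A}_\partial .
\]
It also shows that $D_t^\pm[\kappa_s]$ is symmetric. The real part of \eqref{G}, with $h=\sign\kappa$ on $\partial X$, gives
\[
c\norm{u_A}_\partial^2\le\norm y_\partial\norm{u_A}_\partial+C\norm u(\norm w+\norm u).
\]
Together these imply $\norm u_{\cW^\pm}\le C\norm{\mathcal A_su}$, uniformly in $s$ and $t$. In particular, the two norms in the lemma are equivalent.

The range of $\mathcal A_0$ is closed. It contains $L^2\oplus0$ by Proposition~\ref{p1}, and it contains pairs with arbitrary smooth $y$. So $\mathcal A_0$ is invertible. By the method of continuity, all $\mathcal A_s$ are invertible, and the inverses depend continuously in norm on the potential and on $\kappa_s\in L^\infty$. Thus the operators $D_t^\pm[\kappa_s]$ are self-adjoint and norm-resolvent continuous in $(t,s)$. For $s=0$ they extend, and hence equal, the operators of Proposition~\ref{p1}. For each $s$, the operators at $t=0$ and $t=1$ are conjugate by $U$. Homotopy invariance of the spectral flow completes the proof. \qed

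\subsection{Proof of Lemma~\ref{l2}}\label{A2}

Multiplication by a smooth cutoff preserves the hypotheses. Using a partition of unity $\sum\chi_i^2=1$, we may therefore work in the plane. Hopping on the whole lattice takes $\psi=\psi_a$ to $H_0\psi+\frac2{3a}G$. As in \eqref{lat}, $G$ is supported in $\{|\varrho|\le a\}$, and $a\sum|G|^2\le C$ by \eqref{edge}.

Put $\widehat\psi_S(p)=\omega a^2\sum_{x\in\Lambda_S}e^{-i\ip px}\psi(x)$. Integrals of these transforms over regions defined by $\rho$ are taken within one Brillouin zone. A disk of radius $r$ contains at most $C(1+r/a)$ sites of the support of $G$. Hence, for any $p_0$ and $1\le R\le C/a$, Schur's test gives
\[
\int_{\R^2}e^{-|p-p_0|^2/R^2}|a^{-1}\widehat G_S(p)|^2dp
\le Ca^2R^2\sum_{x,y}e^{-R^2|x-y|^2/4}|G(x)||G(y)|\le CR .
\]
Since $|T(p)|\ge ca\rho(p)$, it follows that $\int_{R<\rho\le2R}|\widehat\psi_S|^2\le CR^{-2}(1+R)$. Summing over dyadic scales, we obtain
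\begin{equation}\label{tailF}
\int_{\rho>R}|\widehat\psi_S|^2\,dp\le C/R,\qquad R\ge1 .
\end{equation}
By weak convergence, $|\widehat\psi_S(\pm K+p)|\to|\widehat{u_S^\pm}(p)|$ pointwise and boundedly. Parseval's identity and \eqref{tailF} now give $\limsup\norm{\psi_a}^2\le\norm\bu^2+C/R$ for every $R$. So the convergence is strong.

For $\gamma\in3\Gamma$ we have $|e^{ia\ip p\gamma}-1|\le\min(2,a|\gamma|\rho(p))$. Another dyadic summation of \eqref{tailF} gives
\[
\norm{\psi(\cdot+a\gamma)-\psi}^2\le Ca|\gamma|\qquad\text{if }a|\gamma|\le1 .
\]
If $0\le\varrho(x)\le La$ and $a$ is small, then one of the six vectors $\gamma=3L(e_j-e_l)$ takes $x$ to a site $x+a\gamma$ outside $X$, where $\psi=0$. Summing the last estimate over these six vectors gives \eqref{strip}. \qed

\subsection{Proof of Lemma~\ref{l4}}\label{A3}

On a straight piece with primitive tangent vector $\gamma$, the sites in each row are spaced by $a|\gamma|$, and $|\gamma|b=\omega$. The assertion there is the convergence of Riemann sums.

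On the rest of the boundary, comparing the number of sites with the area gives, for every arc $I$,
\[
m_{S,a}(I\times[r,r+L])=|I|(L+O(1))+o(1),
\]
where the constant in $O(1)$ is absolute. Hence every vague limit has the form $ds(x)\,m_x(dr)$ with $m_x([0,L])=L+O(1)$. The lattice is invariant under translation by $a\gamma$, $\gamma\in\Gamma$, and $r(x+a\gamma)=r(x)+\ip\gamma{n(x^*)}+O(a)$. Therefore $m_x$ is invariant under the group $\ip\Gamma{n(x)}$ for almost every $x$. For irrational $n(x)$ this group is dense in $\R$, and so $m_x$ is Lebesgue measure. \qed

\subsection{The armchair tube}\label{A4}

We prove Theorem~\ref{t3}(a). After a gauge transformation, the potential is constant and parallel to $\ell$. Number the rows $j=1,\dots,W$, where $W\asymp1/a$, and take $\kappa=1$ at the first row; the other case follows by replacing $H_t$ with $-\sigma H_t\sigma$.

Consider a Bloch eigenfunction $e^{ipx_1}\psi_S(j)$ with eigenvalue $\lambda$. Let $\phi$ be $a$ times the difference between $p$ and the potential. Put $y_j=e^{i\phi/2}\psi_A(j)$, $z_j=\psi_B(j)$, $\zeta=e^{-3i\phi/2}$, and $\epsilon=3a\lambda/2$. The equations are
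\begin{gather*}
y_{j+1}+\zeta y_j+y_{j-1}=\epsilon z_j,\qquad z_{j+1}+\overline\zeta z_j+z_{j-1}=\epsilon y_j\qquad(1\le j\le W),\\
\binom{z_{j+1}}{z_j}=\mathsf J\binom{y_{j+1}}{y_j}\quad\text{for }j=0,W,\qquad\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{gather*}
If the assertion is false, then there are nonzero solutions with $a\to0$, $3\nmid W$, and $\lambda\to0$, so that $W\epsilon\to0$.

Multiply the two recurrences by $\overline{y_j}$ and $\overline{z_j}$, respectively, sum over $j$, and take imaginary parts. Estimating the boundary terms by \eqref{edge}, we obtain $\Im\zeta=O(1/W)$. Along a subsequence, $\zeta\to\zeta_0\in\{1,-1\}$ and $\Re\zeta-\zeta_0=O(W^{-2})$. The transfer matrix
\[
M_\zeta=\begin{pmatrix}-\zeta&-1\\1&0\end{pmatrix}
\]
has eigenvalues $e^{\pm i\xi}$, where $2\cos\xi=-\zeta$. Hence $\Im\xi=O(W^{-1})$ and $\Re\xi=\xi_0+O(W^{-2})$ with $\xi_0\in\{\pi/3,2\pi/3\}$. So the powers $M_\zeta^j$, $j\le W$, are bounded, and $M_\zeta^W\to M$ along a further subsequence.

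The limit $M$ has determinant $1$ and commutes with $M_{\zeta_0}$. Its eigenvalues are nonreal because $3\nmid W$, and so it is not scalar. The matrix $M_{\zeta_0}$ is not normal, whereas a nonscalar normal $2\times2$ matrix commutes only with normal matrices. Hence $M$ is not normal.

On the other hand, normalize $(y_1,y_0)$ to be a unit vector, and let $e$ be a limit point of these vectors. The terms containing $\epsilon$ contribute $O(W\epsilon)\to0$, and the boundary conditions give $\overline M\mathsf Je=\mathsf JMe$. Since $\mathsf J^{-1}\overline M\mathsf J=(M^*)^{-1}$, this means that $M^*Me=e$. Together with $\det M=1$, this makes $M$ unitary, which is a contradiction. \qed

\end{document}
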